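\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\oh}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\hb}{\hbar}
\newcommand{\Mb}{\overline M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cont}{Cont}

\begin{document}

\title{Disk enumeration on weighted complete intersections and Ooguri-Vafa integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd degree disk invariants of real Calabi-Yau complete intersection
3-folds in weighted projective space are determined. The potential is a
hypergeometric series multiplied by the degree of a real polynomial map read
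off from the equations. The formula extends the theorem of Pandharipande,
Solomon, and Walcher for the quintic and confirms predictions of Krefl and
Walcher. We also prove that the Ooguri-Vafa disk counts are integers,
divisible by the count in degree 1. For the quintic, this settles the
integrality conjecture: every disk count is a multiple of 30.
\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Complex curve enumeration}
Let $X\subset \PP(w_1,\ldots,w_{r+4})$ be a 3-fold which misses the orbifold
points and is cut out transversally by polynomials $W_1,\ldots,W_r$ of degrees
$a_1,\ldots,a_r$ with
$$\sum_i a_i=\sum_j w_j .$$
Such Calabi-Yau 3-folds occur in thirteen well-known families, see \cite{KT}.
In nine of them, the number $\kappa$ of even weights equals the number of even
degrees:
\begin{equation}\label{nine}
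\begin{array}{lll}
X_5\subset\PP^4, & X_{3,3}\subset\PP^5, & X_6\subset\PP(1^4,2),\\
X_8\subset\PP(1^4,4), & X_{10}\subset\PP(1^3,2,5), & X_{3,4}\subset\PP(1^5,2),\\
X_{4,4}\subset\PP(1^4,2^2), & X_{4,6}\subset\PP(1^3,2^2,3), &
X_{6,6}\subset\PP(1^2,2^2,3^2).
\end{array}
\end{equation}
Each of the other four has a quadric among its equations. The quadric can be
deformed to one without real points, so a count of disks which is invariant
under deformation of the equations must vanish. We assume throughout that $X$
belongs to one of the families \eqref{nine}.

The rational curves on $X$ are governed by the rational function
$$\rho(x)=\frac{\prod_i\prod_{s=1}^{a_i}(a_ix+s)}
{\prod_j\prod_{s=1}^{w_j}(w_jx+s)}=\frac{P(x)}{(x+1)^4}.$$
Here $P\in\Z[x]$ is a quartic, listed in Section \ref{tables}. Let
$$A_n(x)=\rho(x)\rho(x+1)\cdots\rho(x+n-1),\qquad z=e^t,\qquad
\theta=z\frac{d}{dz}.$$
The first two solutions of the Picard-Fuchs operator $\theta^4-zP(\theta)$ are
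$$I_0=\sum_{n\geq0}A_n(0)z^n,\qquad I_1=tI_0+\sum_{n\geq 1}A_n'(0)z^n .$$
The mirror map is $T(t)=I_1/I_0$. We write
$$T=t+\tau(z),\qquad q=e^T=ze^{\tau(z)}.$$

\subsection{Disk enumeration}
Suppose the $W_i$ have real coefficients. For odd $d$, let $N_d^{disk}$ be the
virtual number of degree $d$ holomorphic disks in $X$ with boundary on the real
locus $X_\R$. The definition, by an Euler class as in \cite{PSW,PZ}, is given in
Section \ref{di}. Let
$$\F^{disk}(T)=\sum_{d\ odd}N_d^{disk}e^{dT/2},$$
$$J(t)=2\sum_{d\ odd}b_d\,e^{dt/2},\qquad
b_d=\frac{\prod_i(a_id)!!}{\prod_j(w_jd)!!}.$$
Since $b_{d+2}=\rho(d/2)\,b_d$, the series $J$ satisfies
$$\big(\theta^4-zP(\theta)\big)J=\frac{b_1}{8}\,e^{t/2}.$$

For the real quintic, Pandharipande, Solomon, and Walcher \cite{PSW} proved
$\F^{disk}=J/I_0$. In the presence of even weights, the real equations enter the
answer. Setting the coordinates of odd weight to zero in the equations of even
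degree defines a map
$$g:\R^\kappa\rightarrow\R^\kappa .$$
A nonzero complex root of $g$ would be an orbifold point on $X$. Hence $g$ is
proper. Let $\delta(X)$ be its topological degree, with $\delta(X)=1$ when
$\kappa=0$.

\begin{tm}\label{main}
For every real $X$ in the families \eqref{nine},
$$\F^{disk}(T(t))=\delta(X)\,\frac{J(t)}{I_0(t)}.$$
\end{tm}

The factor $\delta(X)$ may vary within a family. It takes the values $0,\pm2$
for $X_{4,4}$ and $\pm1,\pm3$ for $X_{6,6}$. A refinement for disconnected real
loci is given in Theorem \ref{refined}. For example, $\delta(X_8)=0$. But for
the octic $y^2=f(x_1,\ldots,x_4)$ with $f$ positive definite, the real locus is
two copies of $\R\PP^3$, and their potentials are $J/I_0$ and $-J/I_0$.

\subsection{Real curve enumeration}
The Ooguri-Vafa multiple cover formula \cite{OV} defines numbers $n_d^{disk}$
for odd $d$ by
$$N_d^{disk}=\sum_{k|d}k^{-2}\,n^{disk}_{d/k}.$$
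The number $n_d^{real}=\frac12 n_d^{disk}$ is regarded as a count of real
rational curves. For the quintic, the integrality of $n_d^{disk}$ was
conjectured in \cite{PSW}. We prove the conjecture for all nine families, with
the best possible divisibility.

\begin{tm}\label{integral}
For every odd $d$, the number $n_d^{disk}$ is an integer multiple of the even
integer $n_1^{disk}=2\,\delta(X)\,b_1$. In particular, for the quintic,
$$n_d^{disk}\in 30\,\Z,\qquad n_d^{real}\in 15\,\Z .$$
\end{tm}

\subsection{Past and future work}
The quintic case of Theorem \ref{main} was predicted in \cite{Wal1}. Popa and
Zinger \cite{PZ} extended the proof in \cite{PSW} to complete intersections in
ordinary projective space, which adds $X_{3,3}$. To our knowledge, the other
seven cases are new. The series for $X_6$, $X_8$, and $X_{10}$ were predicted by
B-model methods in \cite{KW,KS}, and further families are studied in
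\cite{Wal2}.

The earlier proofs localize on a compact nonsingular space of maps to the
ambient variety. Orbifold points obstruct that approach. We instead realize $X$
as a fixed locus of a circle action on a cone. Such master spaces are a known
tool in complex Gromov-Witten theory \cite{CGLL,FL,Wang,Zhou}. Here the new
coordinates form a conjugate pair, and the line they span carries the
intersection disks of \cite{PSW}.

Frobenius maps were applied to the integrality of instanton numbers in
\cite{KSV}. Schwarz and Vologodsky \cite{SV} treated disks, see also
\cite{SVW}. Their method assumes good reduction and leaves out finitely many
primes. We reach all primes with an explicit Frobenius operator in the style of
Dwork \cite{Dw}, compare \cite{BV}. The integrality of mirror maps and their
roots is known in many cases \cite{LY,KR}. We include a proof of the statement
we need.

We do not obtain the extension to all genera conjectured in \cite{Wal3}, see
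\cite{Esp} for recent predictions. Our argument is confined to genus 0, odd
degree, and Picard rank 1, and to the orientation induced by the ambient space.

\section{Disk invariants}\label{di}

\subsection{Moduli}
Let $Y\subset\PP(w)$ be the complement of the orbifold points. For a genus 0
stable map $f:C\rightarrow Y$, the bundle $L=f^*\oh(1)$ has nonnegative degree
on every component. So
$$H^1(C,L^k)=H^1(C,L^k(-\xi))=0$$
for $k\geq0$ and every nonsingular point $\xi$. By the Euler sequence, the stack
$\Mb_{0,m}(Y,d)$ is nonsingular with submersive evaluation maps, though it need
not be proper. The $W_i$ define a section of the vector bundle with fiber
$\bigoplus_iH^0(C,L^{a_i})$. The zero locus is $\Mb_{0,m}(X,d)$, and the
localized Euler class is the virtual class \cite{KKP}.

A {\em real} stable map carries an anti-holomorphic involution $\sigma$ of $C$
with $f\circ\sigma=\overline f$. Let $M_{\R,m}(Y,d)$ be the orbifold of real
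genus 0 stable maps with $m$ pairs of markings $(\xi_i,\sigma\xi_i)$. It has no
boundary. Let
$$V_k=H^0(C,L^k)_\R,\qquad F=\bigoplus_iV_{a_i}.$$
The $W_i$ define a section $\mathsf s$ of $F$ with compact zero set.

The degree $d$ of a real map will always be odd. The involution of the dual tree
of $C$ then fixes a subtree, and each $\sigma$-invariant component has real
points. Indeed, in every other case the degree is even. Hence the real locus
$C_\R$ is nonempty and connected.

\subsection{Orientations}\label{orient}
Without markings, the tangent space of the moduli space minus the fiber of $F$ is
\begin{equation}\label{vt}
\T=\bigoplus_jV_{w_j}-\bigoplus_iV_{a_i}-V_0+\Def(C)-\Aut(C),
\end{equation}
where $\Def$ and $\Aut$ are infinitesimal and real. Each pair of markings adds
the complex line $T_{\xi_i}C$. The expression \eqref{vt} makes sense for every
real genus 0 pair $(C,L)$ of odd degree with nonnegative degree on each
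component. We fix the order of the summands.

Suppose $C$ is nonsingular, and let $D$ be one half of $C$. Restrict the
elements of $V_k$ to an effective divisor of degree $\lceil kd/2\rceil$ in the
interior of $D$ and, if $k$ is even, also to a point of $\partial D$. A section
in the kernel has $kd+1$ zeros, so restriction is an isomorphism. The target is
a complex vector space plus, for even $k$, the square of a real line. The
choices form a connected family. Thus $V_k$ has an orientation depending only on
$D$.

The adjoint action of $PGL_2(\R)$ preserves orientation, so
$\Aut(C)\cong\mathfrak{sl}_2(\R)$ may be oriented once and for all. The choice
affects only an overall sign, and is made in Section \ref{diskproof}. We have
now oriented $\T$.

Let a real curve $C$ be obtained from a real curve $C_0$ by attaching a genus 0
curve $C_1$ at a non-real point $\xi$ and the conjugate of $C_1$ at $\sigma\xi$.
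The normalization sequences give $\T(C)=\T(C_0)+\T_1$, where $\T_1$ is the
virtual complex vector space
\begin{multline*}
\bigoplus_jH^0(C_1,L^{w_j}(-\xi))-\bigoplus_iH^0(C_1,L^{a_i}(-\xi))\\
+T_\xi C_0+T_\xi C_0\otimes T_\xi C_1+\Def(C_1,\xi)-\Aut(C_1,\xi).
\end{multline*}

\begin{pr}\label{ori}
\begin{enumerate}
\item[(i)] The orientation of $\T$ is independent of $D$ and extends
continuously to all nodal pairs $(C,L)$.
\item[(ii)] The decomposition $\T(C)=\T(C_0)+\T_1$ respects orientations.
\end{enumerate}
Both statements remain true if two coordinates of weight $1$ are added to
$\PP(w)$.
\end{pr}

The proof is given in Section \ref{oriproof}.

\subsection{Euler class formula}
Let $e(F,\mathsf s)$ be the pull-back by $\mathsf s$ of the Thom class of $F$.
It has compact support near the zero set. By Proposition \ref{ori}, we may define
$$R_d=\int_{M_{\R,0}(Y,d)}e(F,\mathsf s),\qquad N_d^{disk}=2R_d .$$
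The factor 2 accounts for the two halves of a real curve. For the quintic, this
is the formula of \cite[Theorem 3]{PSW}. For the weighted families, we take it as
the definition.

The signs are the usual ones, although we will not need this fact. The Euler and
normal sequences identify $TX_\R$ stably with four copies of $\oh(1)_\R$, and so
provide a $Spin$ structure. The associated orientation rule of \cite{FOOO,Sol}
depends only on $(D,L)$ and also satisfies (ii). Hence it differs from ours by a
sign which is the same in degrees $d$ and $d+2$.

The component of $X_\R$ containing $f(C_\R)$ is locally constant on the zero set
of $\mathsf s$. So $R_d$ is a sum over the components of $X_\R$.

\subsection{Divisor and dilaton equations}
Let $H=c_1(\oh(1))$, and let $\psi$ denote a cotangent line class. For
insertions $\gamma_i\in\{H,\psi\}$, placed at $\xi_i$, let
$$\langle\gamma_1,\ldots,\gamma_m\rangle_d=
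\frac1{2^m}\int_{M_{\R,m}(Y,d)}e(F,\mathsf s)\,\gamma_1\cdots\gamma_m .$$

\begin{lm}\label{dil}
As power series in $\alpha$ and $\beta$,
$$\sum_{m\geq0}\frac1{m!}
\langle\alpha H-\beta\psi,\ldots,\alpha H-\beta\psi\rangle_d=
(1+\beta)\exp\Big(\frac d2\cdot\frac{\alpha}{1+\beta}\Big)R_d .$$
The same holds for each component of $X_\R$ separately.
\end{lm}

\begin{proof}
The map forgetting the pair $(\xi_{m+1},\sigma\xi_{m+1})$ is proper, and
$(F,\mathsf s)$ is pulled back. The general fiber is $C$ with its complex
orientation, where a real point of $C$ stands for a contracted bubble carrying
the pair. On the fiber, $H$ has degree $d$. The last cotangent line is the
pull-back under $\xi\mapsto(\xi,\sigma\xi)$ of
$$\mathrm{pr}_1^*\,\omega_C\Big(\sum_{i\leq m}(\xi_i+\sigma\xi_i)\Big)
\otimes\oh_{C\times C}(\Delta).$$
Since $\sigma$ reverses orientation, $\oh(\Delta)$ contributes $1-1=0$, and the
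degree is $2m-2$. The other cotangent lines are pulled back, except where
$\xi_{m+1}$ has collided with some $\xi_i$ or $\sigma\xi_i$. There the last
cotangent line is trivial. Hence
$$\langle\gamma_1,\ldots,\gamma_m,\psi\rangle_d=
(m-1)\langle\gamma_1,\ldots,\gamma_m\rangle_d,$$
and $j$ insertions of $H$ alone give $(d/2)^jR_d$. The terms with $j$ insertions
of $H$ therefore sum to $\frac1{j!}(\alpha d/2)^j(1+\beta)^{1-j}R_d$.
\end{proof}

\section{Torus actions}

\subsection{The master space}
Adjoin coordinates $u,v$ of weight 1, and give $\hat\PP=\PP(w,1,1)$ the real
structure
$$[x,u,v]\mapsto[\overline x,\overline v,\overline u].$$
Let $\hat Y\subset\hat\PP$ be the complement of the orbifold points. Choose real
polynomials $\hat W_i(x,uv)$, homogeneous of degree $a_i$, with
$\hat W_i(x,0)=W_i(x)$. Their zero locus $\hat X$ may be singular. Since all
orbifold points satisfy $u=v=0$, we have $\hat X\subset\hat Y$.

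Let $\hat g:\R^\kappa\rightarrow\R^\kappa$ be given by the $\hat W_i$ of even
degree, with the $x_j$ of odd weight set to $0$ and $uv=1$. The leading part of
$\hat g$ is $g$, so $\hat g$ has finitely many zeros. Each zero $y$ determines a
real point $[y,1,1]\in\hat X$. For a union $\Lambda$ of components of
$\hat X_\R$, let $\delta(\Lambda)$ be the sum of the local degrees of $\hat g$ at
the zeros which lie on $\Lambda$. Let $\F^{disk}_\Lambda$ be the potential of the
disks in $X$ with boundary on $\Lambda\cap X$.

\begin{tm}\label{refined}
We have $\F_\Lambda^{disk}(T(t))=\delta(\Lambda)\,J(t)/I_0(t)$.
\end{tm}

Theorem \ref{main} is the case $\hat W=W$ and $\Lambda=\hat X_\R$. For the octic
$y^2=f$ with $f$ positive definite, take $\hat W=y^2-f-(uv)^4$. The sign of $y$
divides $\hat X_\R$ into two parts. Since $\hat g=y^2-1$, they have
$\delta(\Lambda)=\pm1$, as asserted in the Introduction.

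\subsection{Equivariant weights}
The torus $\C^*$ acts on $\hat\PP$ by scaling $u$ and $v$ inversely. It preserves
the equations $\hat W_i$, and the circle $\mathbf T\subset\C^*$ preserves the
real structure. The fixed locus in $\hat Y$ consists of $Y$ and the conjugate
points
$$\zeta_+=[0,1,0],\qquad \zeta_-=[0,0,1].$$
We choose the equivariant parameter $\lambda$ and the lift of $H$ so that
$x_j,u,v$ are invariant sections of line bundles with classes
$$w_jH,\qquad H-\lambda,\qquad H+\lambda .$$
At $\zeta_+$, the class $H$ restricts to $\lambda$, and the tangent weights are
the $w_j\lambda$ and $2\lambda$.

\subsection{The closed correlator}
Let $[\Mb_{0,1}(\hat X,n)]^{vir}$ be the localized Euler class of the section of
$\bigoplus_iH^0(C,L^{a_i})$ over $\Mb_{0,1}(\hat Y,n)$ defined by $\hat W$. For
$n\geq1$, let
$$S_n=\ev_*\Big(\frac{[\Mb_{0,1}(\hat X,n)]^{vir}}{\hb(\hb-\psi)}\Big)
\in H^*_{\mathbf T}(\hat\PP)[[\hb^{-1}]].$$
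For $n\geq0$, let
$$S_n^*=\frac{A_n(H/\hb)}{\prod_{s=1}^n(H-\lambda+s\hb)(H+\lambda+s\hb)} .$$

\begin{pr}\label{closed}
For $n\geq1$, we have $S_n=\prod_i(a_iH)\cdot S_n^*$.
\end{pr}

In ordinary projective space, this is Givental's theorem \cite{Giv}. In general,
we use \cite[Theorem 1.12.2]{Zhou} in the following form, see also \cite{Wang}.
Let $\mathcal X$ be a nonsingular projective quotient of an affine complete
intersection by a torus acting freely on the semistable locus. Then the quasimap
$I$-function of $\mathcal X$ equals the Gromov-Witten $J$-function at the input
$\mu(-\psi)$, where $\mu(\hb)$ is the part of $\hb I-\hb$ with nonnegative powers
of $\hb$.

\begin{proof}
If the equations are deformed while their restriction to $u=v=0$ is fixed, the
zero loci stay in a compact subset of $\hat Y$, and $S_n$ does not change. So we
may assume $\hat W=W$. Now $u$ and $v$ can be scaled independently. We prove the
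formula for the rank 2 torus, with parameters $\lambda_1,\lambda_2$ in place of
$\lambda,-\lambda$.

Approximate the classifying space by $B=\PP^N\times\PP^N$. The associated
$\hat\PP$-bundle over $B$ is a toric stack with homogeneous coordinates
$$x_j,\quad u,\quad v,\quad \alpha_0,\ldots,\alpha_N,\quad \beta_0,\ldots,\beta_N$$
of classes $w_jH$, $H-\lambda_1$, $H-\lambda_2$, $\lambda_1$, $\lambda_2$. The
products $u\alpha_k$ and $v\beta_k$ have class $H$, and their common zero locus is
$u=v=0$. Add to each $W_i$ a general form of degree $a_i$ in these products. As
before, the pushed-forward Euler class is unchanged.

The new zero locus $\mathcal X$ misses the orbifold points. It is nonsingular
along $u=v=0$ because $X$ is, and elsewhere by Bertini's theorem. Its equations
form a regular sequence, since they restrict to the $W_i$. Thus the quoted
theorem applies. By \cite{KKP}, the Euler class in fiber degree $n$ is the
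virtual class of $\Mb_{0,1}(\mathcal X,n)$.

The classes $\lambda_1,\lambda_2$ are nonnegative on effective quasimap classes,
so we may set their Novikov variables to zero. In fiber degree $n$, the fixed
locus defining the $I$-function is a copy of $\mathcal X$, and the moving parts of
the spaces of sections give the coefficient $S_n^*$. Since
$S_n^*=O(\hb^{-2n})$, we have $\mu=0$ and the $I$- and $J$-functions agree. Push
forward to the toric stack and let $N\rightarrow\infty$.
\end{proof}

\section{Localization calculation of \texorpdfstring{$\F^{disk}$}{the disk potential}}

\subsection{Overview}
The equations $\hat W_i$ define a $\mathbf T$-invariant section
$\hat{\mathsf s}$ of $F$ over $M_{\R,0}(\hat Y,d)$. The zeros with
$f(C_\R)\subset\Lambda$ form a compact, open, and invariant subset of the zero
set. Let $e_\Lambda$ be the corresponding part of the equivariant Euler class.
The dimension of the moduli space exceeds the rank of $F$ by $2(d+1)$. Hence
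\begin{equation}\label{vanish}
\int_{M_{\R,0}(\hat Y,d)}e_\Lambda=0 .
\end{equation}
We evaluate \eqref{vanish} by the localization formula \cite{AB,Me}, which applies
since $e_\Lambda$ has compact support. On a fixed locus, $\hat{\mathsf s}$ takes
values in the fixed part of $F$. So the Euler class restricts to
$e(F^{fix},\hat{\mathsf s})\,e(F^{mov})$. For the rest of the Section, $R_d$
counts only the maps with $f(C_\R)\subset\Lambda\cap X$.

\subsection{Fixed maps}
A component of a fixed map either maps to the fixed locus of $\hat Y$ or is
{\em moving}. A moving component covers an orbit closure and has nodes only at
its two poles.

If a $\sigma$-invariant component moves, its real circle is rotated and its poles
are conjugate. It then has no real nodes, so it is the only invariant component,
and its degree $\nu$ is odd. The orbit runs from $\zeta_+$ to $\zeta_-$. In
suitable coordinates with $\sigma(s_0,s_1)=(\overline s_1,\overline s_0)$, the map
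on this component is
\begin{equation}\label{edge}
u=s_0^\nu,\qquad v=s_1^\nu,\qquad x_j=y_j(s_0s_1)^{w_j\nu/2},
\end{equation}
where $y_j=0$ for odd $w_j$. The vector $y\in\R^\kappa$ of the remaining
coefficients is uniquely determined, and the automorphism group is $\Z/\nu$. We
say the fixed map has {\em type $\nu$}. Following \cite{PSW}, the half of
\eqref{edge} through $\zeta_+$ is called the {\em intersection disk}.

If no invariant component moves, all of them map to $Y$. We then say the map has
{\em type $0$}. Let $\Cont_\nu(d)$ and $\Cont_0(d)$ be the contributions of the
various types to \eqref{vanish}.

\subsection{Contributions of type 0}

\begin{lm}\label{type0}
We have
$$\sum_{d\ odd}(-\lambda^2)^{\frac{d+1}2}\Cont_0(d)\,z^{d/2}=
I_0\sum_{d\ odd}R_d\,q^{d/2}.$$
\end{lm}

\begin{proof}
Let $C_0$ be the largest connected subcurve which contains $C_\R$ and maps to
$Y$, and let $d_0$ be its degree. The rest of $C$ consists of $m$ conjugate pairs
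of tails, each attached to $C_0$ by a moving component. The smoothings of these
nodes have nonzero weight, so the nodes persist along the fixed locus.

Let $\Gamma_n\subset\Mb_{0,1}(\hat Y,n)$ be the part of the fixed locus where the
marking maps to $Y$ and lies on a moving component. Ordering the pairs and
selecting a tail from each gives a cover of degree $2^mm!$ of the fixed locus by
the spaces
$$M_{\R,m}(Y,d_0)\times_{Y^m}(\Gamma_{n_1}\times\cdots\times\Gamma_{n_m}),\qquad
d=d_0+2\sum_i n_i .$$

By Proposition \ref{ori}(ii), each pair contributes the complex space $\T_1$ of
the selected tail, with its complex orientation. Localized Euler classes are
multiplicative in the normalization sequences. So the tail contributes exactly as
in the complex localization formula \cite{GP}. Along $X$, the virtual bundle
$T\hat Y-\bigoplus_i\oh(a_i)$ has fixed part $TX$ and moving part with Euler
class $H^2-\lambda^2$. The node smoothing gives $(-\psi_i-\psi)^{-1}$.
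Integration over the $i^{th}$ tail therefore inserts $\mathsf t_{n_i}(-\psi_i)$ at
$\xi_i$, where
$$\mathsf t_n(\hb)=(H^2-\lambda^2)\,
\ev_*\Big(\frac{[\Gamma_n]^{vir}}{e(N^{vir})\,(\hb-\psi)}\Big)
\in H^{even}(X)\otimes\Q(\lambda,\hb).$$

To determine $\mathsf t_n$, apply localization to the restriction of $\hb S_n$ to
$\PP(w)$. The locus $\Gamma_n$ contributes $\mathsf t_n(\hb)$, which is regular at
$\hb=0$ because $\psi$ has nonzero weight. On every other locus with marking in
$Y$, the class $\psi$ is nilpotent, and only negative powers of $\hb$ occur. By
the Lefschetz theorem, $H^{even}(X,\Q)$ is spanned by the powers of $H$, so
push-forward to $\PP(w)$ is injective on it. Proposition \ref{closed} now shows
that $\mathsf t_n(\hb)$ is the regular part at $\hb=0$ of $\hb S_n^*|_X$. The
denominator of $S_n^*$ is $\prod_s((H+s\hb)^2-\lambda^2)$. Hence
\begin{equation}\label{tail}
\mathsf t_n(\hb)=(-\lambda^2)^{-n}\big(A_n(0)\,\hb+A_n'(0)\,H\big)+\ldots,
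\end{equation}
where the omitted terms have degree at least 3 in $H$ and $\hb$.

The remaining normal directions are the sections $(u,v)$ on $C_0$. They form the
bundle $V_1\oplus V_1$. A fiber is oriented by evaluating $(u,v)$ at $(d_0+1)/2$
points, and each point gives the weights $-\lambda$ and $\lambda$. So the Euler
class is $(-\lambda^2)^{(d_0+1)/2}$ plus classes of positive degree on
$M_{\R,m}(Y,d_0)$.

The virtual dimension of $M_{\R,m}(Y,d_0)$ is $2m$, and \eqref{tail} has no
constant term. Therefore only the displayed terms of \eqref{tail} and the leading
term of the Euler class contribute. Their powers of $-\lambda^2$ multiply to
$(-\lambda^2)^{-(d+1)/2}$. Now apply Lemma \ref{dil} with
$$\alpha=\sum_{n\geq1}A_n'(0)z^n=I_0\tau,\qquad
\beta=\sum_{n\geq1}A_n(0)z^n=I_0-1 .$$
The maps with $C_0$ of degree $d_0$ give $z^{d_0/2}I_0e^{d_0\tau/2}R_{d_0}$.
\end{proof}

\subsection{Contributions of type \texorpdfstring{$\nu$}{nu}}
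The tangent weight of the curve \eqref{edge} at the pole over $\zeta_+$ is
$$\hb_\nu=\frac{2\lambda}{\nu}.$$
The {\em intersection disk term} $\Cont_\nu(\nu)$ is the contribution of the maps
\eqref{edge} with nothing attached.

\begin{lm}\label{disk}
For the appropriate orientation of $\mathfrak{sl}_2(\R)$,
$$\Cont_\nu(\nu)=\frac{4\,\delta(\Lambda)\,b_\nu}{\nu\,\hb_\nu}\
\prod_{s=1}^{(\nu-1)/2}\frac1{-s\hb_\nu}\ \prod_{s=(\nu+1)/2}^{\nu}\frac1{s\hb_\nu}$$
for all odd $\nu$.
\end{lm}

The proof is given in Section \ref{diskproof}.

\begin{lm}\label{typenu}
For odd $\nu\leq d$,
$$\Cont_\nu(d)=\frac{\delta(\Lambda)\,b_d}{\lambda^{d+1}}\cdot
\frac{\nu^{d-1}}{\prod_{j\neq\nu}(j^2-\nu^2)},$$
where $j$ runs over the odd integers from $1$ to $d$.
\end{lm}

\begin{proof}
Let $d=\nu+2n$. For $n>0$, a map of type $\nu$ is obtained from \eqref{edge} by
attaching an arbitrary fixed 1-pointed map of degree $n$ at $\zeta_+$, and its
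conjugate at $\zeta_-$. All tangent weights at $\zeta_+$ are positive multiples of
$\lambda$, so the smoothing of the node has nonzero weight.

We use Proposition \ref{ori}(ii) again. The position and the smoothing of the node
give $1/\hb_\nu(\hb_\nu-\psi)$. The matching conditions at the node give
$e(T_{\zeta_+}\hat Y)/\prod_i(a_i\lambda)$. The sum over all tails is then the
localization formula for $S_n|_{\zeta_+}/\prod_i(a_i\lambda)$ at $\hb=\hb_\nu$. By
Proposition \ref{closed},
$$\Cont_\nu(d)=\Cont_\nu(\nu)\cdot
\frac{A_n(\nu/2)}{\prod_{s=1}^n(s\hb_\nu)\,((\nu+s)\hb_\nu)} .$$
The equation is trivial for $n=0$.

We have $b_\nu A_n(\nu/2)=b_d$. The linear factors here and in the two products of
Lemma \ref{disk} are $(j-\nu)\lambda/\nu$ for $j\neq\nu$ and $(j+\nu)\lambda/\nu$
for all $j$. Their product is
$$2\nu\,(\lambda/\nu)^d\prod_{j\neq\nu}(j^2-\nu^2).$$
Since $4/(\nu\hb_\nu)=2/\lambda$, the formula follows.
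\end{proof}

\subsection{Theorems \ref{main} and \ref{refined}}
Interpolate the polynomial $x^{(d-1)/2}$ at the $(d+1)/2$ points $x=\nu^2$.
Comparing leading coefficients gives
$$\sum_{\nu\leq d,\ odd}\ \frac{\nu^{d-1}}{\prod_{j\neq\nu}(\nu^2-j^2)}=1 .$$
By Lemma \ref{typenu},
$$\sum_{\nu\leq d,\ odd}\Cont_\nu(d)=-\,\delta(\Lambda)\,b_d\,(-\lambda^2)^{-\frac{d+1}2}.$$
The vanishing \eqref{vanish} and Lemma \ref{type0} now yield
$$I_0\sum_{d\ odd}R_d\,q^{d/2}=\delta(\Lambda)\sum_{d\ odd}b_d\,z^{d/2}.$$
Multiplying by 2 proves Theorem \ref{refined}, and with it Theorem \ref{main}. \qed

\section{Orientations and intersection disk terms}

\subsection{Proof of Proposition \ref{ori}}\label{oriproof}
Conjugation carries a divisor in $D$ to a divisor in the other half, and acts
anti-linearly on the values of sections. So changing the half multiplies the
orientation of $V_k$ by $(-1)^{\lceil kd/2\rceil}$. There are four more odd
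weights than odd degrees, hence
\begin{equation}\label{two}
\sum_j\lceil w_jd/2\rceil-\sum_i\lceil a_id/2\rceil=2 .
\end{equation}
The signs cancel in $\T$. Two additional coordinates of weight 1 contribute equal
signs.

Curves with two or more nodes have codimension at least 2. To extend the
orientation, it is therefore enough to cross the wall of curves $C'\cup C''$ with
one node. Both components are real. Let their degrees be $d'$ odd and $d''$ even,
and choose halves $D'$ and $D''$. On one side of the wall, $D'$ is glued to $D''$.
On the other side, $D'$ is glued to the conjugate of $D''$.

Restrict $V_k$ to $\lceil kd'/2\rceil$ points of $D'$, to $kd''/2$ points of
$D''$, and, for even $k$, to a real point of $C'$. This is an isomorphism on the
wall too, since a section in the kernel vanishes first on $C'$ and then on $C''$.
Hence the orientation of $V_k$ defined by the half containing $D'$ jumps by
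$(-1)^{kd''/2}$ across the wall. The total jump is trivial, because
$\sum w_j-\sum a_i$ is $0$, or $2$ with the additional coordinates.

To treat $\Def(C)-\Aut(C)$, put a conjugate pair of markings on each component.
This adds only complex summands. The moduli space of two conjugate pairs is a
curve. With real locus $|\xi|=1$, it is parametrized by $\xi_1=0$ and
$\xi_2=\varrho>0$, and the wall is $\varrho=1$. Off the wall, the orientation is
that of the complex plane of $\xi_2$ modulo rotation. This is $\pm d\varrho$, with
the same sign on both sides. We have proven (i).

For (ii), both orientations are continuous, so we may assume $C_0$ and $C_1$ are
nonsingular, of degrees $d_0$ and $n$. Let $D$ be the half of $C_0$ containing
$\xi$. Restrict $V_k$ to $\lceil kd_0/2\rceil$ points of $D$, to $kn$ points of
$C_1$, and, for even $k$, to a real point. The restriction is an isomorphism
compatible with
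$$0\rightarrow H^0(C_1,L^k(-\xi))\rightarrow V_k(C)\rightarrow V_k(C_0)\rightarrow0,$$
and it is complex linear on the first term. After smoothing, all the non-real
points lie in one half. So the sequence respects orientations.

For the domain, add a pair of markings on $C_0$ and two markings $\xi',\xi''$ on
$C_1$, with their conjugates. On the nearby nonsingular curves, $\xi'$ and
$\xi''-\xi'$ are complex coordinates corresponding to the position of the node and
its smoothing. So the domain terms of $\T_1$ also have their complex orientations.
\qed

\subsection{Proof of Lemma \ref{disk}}\label{diskproof}
Let $\xi$ be the pole of \eqref{edge} over $\zeta_+$, let $D$ be the half
containing $\xi$, and write $\hb=\hb_\nu$. We orient each $V_k$ by a divisor
supported at $\xi$, that is, by jets.

The jets of $L^k$ have weights
$$k\lambda-s\hb=(k\nu-2s)\,\frac\hb2,\qquad 0\leq s<\lceil k\nu/2\rceil .$$
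So the moving part of $V_k$ has Euler class
$(k\nu)!!\,(\hb/2)^{\lceil k\nu/2\rceil}$. For even $k$, there is also a fixed
line. It is spanned by $(s_0s_1)^{k\nu/2}$, which is positive on $\partial D$. By
\eqref{two}, the moving parts of the $V_{a_i}$ and $V_{w_j}$ contribute
$4b_\nu/\hb^2$.

The jets of $u$ and $v$ have weights $-s\hb$ and $(\nu-s)\hb$, for
$0\leq s\leq(\nu-1)/2$. The nonzero weights give the two products in the Lemma.
The space $\Aut(C)$ is the sum of $T_\xi C$, which contributes $\hb$, and the line
of rotations.

It remains to orient the fixed part. The jet of $u$ with $s=0$ is the complex line
of multiples of $s_0^\nu$. The scalars $V_0$ and the rotations map to it with
images $1$ and $\sqrt{-1}\,\nu$. They cancel this line with a sign independent of
$\nu$. What is left is the space $\R^\kappa$ of vectors $y$, with obstruction space
$\R^\kappa$, both in the standard orientation. The section is $\hat g(y)$. The real
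locus of \eqref{edge} passes through $[y,1,1]$, so the zeros belonging to $\Lambda$
have total index $\delta(\Lambda)$. The automorphisms give the factor $1/\nu$.

The formula now holds up to a sign which depends only on the weights, the degrees,
and our conventions. We orient $\mathfrak{sl}_2(\R)$ to make the sign positive. \qed

\section{Integrality}

\subsection{Overview}
Define rational numbers $M_d$ by
\begin{equation}\label{Md}
\frac1{I_0}\sum_{d\ odd}\frac{b_d}{b_1}\,z^{d/2}=\sum_{d\ odd}M_d\,q^{d/2},
\end{equation}
and let $M_{d/p}=0$ if $p\nmid d$.

\begin{pr}\label{cong}
For every odd $d$ and every prime $p$, we have $M_d-p^{-2}M_{d/p}\in\Z_p$.
\end{pr}

Theorem \ref{integral} follows. By Theorem \ref{main} and M\"obius inversion,
$n_d^{disk}$ is $2\delta(X)b_1$ times
$$\sum_{k|d}\frac{\mu(k)}{k^2}M_{d/k}=
\sum_{k|d,\ p\nmid k}\frac{\mu(k)}{k^2}\big(M_{d/k}-p^{-2}M_{d/kp}\big),$$
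which lies in $\Z_p$ for all $p$. The integers $b_1$ are listed in Section
\ref{tables}. The same argument applies to the potentials of Theorem \ref{refined}.

We begin with a simple observation. Since $b_{d+2}/b_d=16P(d/2)/(d+2)^4$ and
$16P(d/2)\in\Z$,
\begin{equation}\label{small}
b_d/b_1\in\Z_p\qquad\text{if } p=2 \text{ or } d<p .
\end{equation}

\subsection{A Frobenius operator}
Fix a prime $p$. For $n\geq0$ and $0\leq c<p$, define numbers $G_c(n)$ and
$G_c'(n)$ by
\begin{equation}\label{Gc}
A_{pn+c}(p\epsilon)=A_n(\epsilon)\big(G_c(n)+\epsilon\,G_c'(n)\big)\mod\epsilon^2 .
\end{equation}
Let $\mathcal A$ be the set of series $\sum_k h_k(z)x^k$ with $h_k\in\Z_p[[z]]$,
where
$$h_1\equiv0\bmod p,\qquad h_k\equiv0\bmod p^2\ \text{ for }k\geq2,$$
and $h_k\rightarrow0$ in the $p$-adic topology. The set $\mathcal A$ is a ring.

\begin{lm}\label{frob}
For odd $p$, there are series $G_c(x)\in\mathcal A$, independent of $z$, whose
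values and derivatives at $n$ are the numbers in \eqref{Gc}. For odd $d\geq1$, they
satisfy
$$b_d\,G_c(d/2)=p^2\,b_{pd+2c}.$$
\end{lm}

\begin{proof}
We use the following properties of Morita's function $\Gamma_p$, see
\cite[Chapter VII, Section 1]{Rob}. The ratio $\Gamma_p(x+1)/\Gamma_p(x)$ is $-x$ if
$x$ is a unit and $-1$ otherwise. We have $\Gamma_p(0)=1$ and $\Gamma_p(1/2)^4=1$.
On $p\Z_p$,
$$\log\Gamma_p(x)=\gamma_0x-\sum_{m\geq1}\frac{\gamma_m\,x^{2m+1}}{2m(2m+1)},
\qquad p\gamma_m\in\Z_p .$$
Let
$$U(x)=\frac{\prod_i\Gamma_p(1+pa_ix)}{\prod_j\Gamma_p(1+pw_jx)}
=\frac{\prod_i\Gamma_p(pa_ix)}{\prod_j\Gamma_p(pw_jx)} .$$
The linear term of $\log U$ vanishes. The coefficient of $x^{2m+1}$ has valuation at
least
$$2m-v_p\big(2m(2m+1)\big)+v_p\Big(\sum_i a_i^{2m+1}-\sum_j w_j^{2m+1}\Big).$$
This tends to infinity and is always at least 2. For $m=1$, the reason is
$\sum a_i^3\equiv\sum w_j^3\bmod3$. For $m\geq2$, it is $\log_3(2m+1)\leq2m-2$.
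Hence $U\in\mathcal A$ and $U=1+O(x^3)$.

For $c<p$, the denominator of $A_c(x)$ is $(x+1)^4\cdots(x+c)^4$, so
$A_c(x)\in\Z_p[[x]]$. Therefore
$$G_c(x)=U(x)A_c(px)$$
lies in $\mathcal A$. The functional equation of $\Gamma_p$ gives
$U(x+n)/U(x)=A_{pn}(px)/A_n(x)$, since the signs and the powers of $p$ cancel. Thus
$$A_n(\epsilon)\,G_c(n+\epsilon)=U(\epsilon)\,A_{pn+c}(p\epsilon),$$
which proves the first assertion.

For an integer $k\geq1$, the functional equation also gives
$$\Gamma_p\Big(1+\frac{pk}2\Big)=\Gamma_p(x_k)\,(-1)^{\lceil pk/2\rceil}\,
2^{-(p-1)k/2}\,\frac{(pk)!!}{p^{\lceil k/2\rceil}\,k!!},$$
where $x_k=1$ for even $k$ and $x_k=1/2$ for odd $k$. Take the ratio of these values
for $k=a_id$ and $k=w_jd$. The first factors give $\Gamma_p(1/2)^{-4}=1$, and the
powers of 2 cancel. By \eqref{two}, the signs cancel and the powers of $p$ give
$p^2$. So $U(d/2)=p^2b_{pd}/b_d$. Finally, $b_{pd}A_c(pd/2)=b_{pd+2c}$.
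\end{proof}

\begin{lm}\label{lip}
For every prime $p$ and all $n,k\geq0$,
$$G_c(n)\in\Z_p,\qquad G_c(n+k)-G_c(n)\in pk\,\Z_p,\qquad G_c'(n)\in2p\,\Z_p .$$
\end{lm}

\begin{proof}
For odd $p$, this follows from $G_c\in\mathcal A$. Let $p=2$. Then
$$\frac{A_{2n}(2\epsilon)}{A_n(\epsilon)}=
\frac{\prod_i\prod_{s=1}^{a_in}(2a_i\epsilon+2s-1)}
{\prod_j\prod_{s=1}^{w_jn}(2w_j\epsilon+2s-1)} .$$
So $G_0(n)$ is a unit, and
$$G_0'(n)/G_0(n)\equiv2n\Big(\sum_i a_i^2-\sum_j w_j^2\Big)\equiv0\mod4 .$$
Let $h=v_2(k)$. The numerator and denominator of $G_0(n+k)/G_0(n)$ consist of equally
many blocks of $2^h$ consecutive odd numbers. All such blocks have the same product
modulo $2^{h+1}$. This settles $c=0$.

For $c=1$, multiply by $\rho(2n+2\epsilon)$. We have $\rho\in\Z_2[[x]]$ and
$\rho'(2n)\equiv P'(0)\bmod2$. By Section \ref{tables}, $P'(0)$ is $1250$ for $X_5$
and $324$ for $X_{3,3}$, and $P$ is divisible by 2 in the other cases. The three
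assertions follow.
\end{proof}

Let $G(z,x)=\sum_{c<p}G_c(x)z^c$, and define an operator on series term by term:
$$\Phi(z^x)=G(z,x)\,z^{px}.$$
For $p=2$, the exponent $x$ is a nonnegative integer. For odd $p$, it may be any
element of $\Z_p$ or a variable.

\subsection{The mirror map}

\begin{lm}\label{mirror}
The series $I_0$, $\theta\tau$, and $e^{\tau/2}$ lie in $\Z_p[[z]]$, and
$$p\,\tau(z)-\tau(z^p)\in2p\,\Z_p[[z]].$$
\end{lm}

\begin{proof}
The constant term of \eqref{Gc} shows $I_0\in\Z_p[[z]]$ and $\Phi I_0=I_0$. The linear
term gives
$$pI_0\tau=\Phi(I_0\tau)+\sum_{n,c}A_n(0)\,G_c'(n)\,z^{pn+c}.$$
Write $\tau=\sum_{k\geq1}\tau_kz^k$, and subtract $\tau(z^p)\,\Phi I_0$ from both
sides:
\begin{multline*}
I_0\cdot\big(p\tau(z)-\tau(z^p)\big)=\sum_{n,c}A_n(0)\,G_c'(n)\,z^{pn+c}\\
+\sum_{n,k}A_n(0)\,\tau_k\big(G(z,n+k)-G(z,n)\big)z^{p(n+k)} .
\end{multline*}
Assume $k\tau_k\in2\Z_p$ for $k<N$. By Lemma \ref{lip}, the right side is divisible by
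$2p$ up to order $z^N$. Hence $p\tau_N-\tau_{N/p}\in2p\Z_p$, and so $N\tau_N\in2\Z_p$.
Induction proves the congruence and the integrality of $\theta\tau$.

The Dieudonn\'e-Dwork lemma \cite[Chapter VII, Section 2]{Rob} states that, for
$h\in z\Q_p[[z]]$, the series $e^h$ is integral if and only if
$ph(z)-h(z^p)\in p\Z_p[[z]]$. We apply it to $h=\tau/2$.
\end{proof}

By Lemma \ref{mirror}, we have
$$\Z_p[[z]]=\Z_p[[q]],\qquad z^{1/2}\in q^{1/2}\,\Z_p[[q]].$$

\subsection{Proof of Proposition \ref{cong}}
For $p=2$, the left side of \eqref{Md} is integral by \eqref{small} and Lemma
\ref{mirror}, and we are done.

Let $p$ be odd, and let $x$ be a variable. Write $G(z,x)=\sum_kg_k(z)x^k$. For a series
$h$ with exponents in $x+\Z_{\geq0}$,
$$\Phi h=\sum_kg_k(z)\,(\theta^kh)(z^p).$$
Since $I_0$ and $\theta\tau$ are integral, $\theta^k(I_0q^x)=q^xQ_k(z,x)$, where $Q_k$
is a polynomial in $x$ of degree at most $k$ with coefficients in $\Z_p[[z]]$. Hence
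$\sum_kg_k(z)Q_k(z^p,x)\in\mathcal A$. Moreover,
$$q(z^p)^x=q^{px}\exp\Big(x\big(\tau(z^p)-p\tau(z)\big)\Big).$$
The exponential lies in $\mathcal A$ by Lemma \ref{mirror}, because $v_p(p^k/k!)$ is at
least 2 for $k\geq2$ and tends to infinity. We conclude
$$\Phi(I_0q^x)=I_0\,q^{px}\,K(z,x),\qquad K\in\mathcal A .$$

Modulo $x^2$, we have $I_0q^x=\sum_nA_n(x)z^{n+x}$. So \eqref{Gc} says
$\Phi(I_0q^x)=I_0q^{px}$ modulo $x^2$. The constant and linear terms of $K$ are thereby
determined, and
\begin{equation}\label{key}
\Phi(I_0q^x)=I_0\,q^{px}\big(1+p^2x^2E(z,x)\big),
\end{equation}
where $E(z,x)\in\Z_p[[z]]$ for every $x\in\Z_p$.

Multiply \eqref{Md} by $I_0$ and apply $\Phi$. On the right, we use \eqref{key} with
$x=d/2$. On the left, we use Lemma \ref{frob}, noting that $pd+2c$ runs once over the
odd integers which are at least $p$. After division by $p^2I_0$,
\begin{multline*}
\sum_{d\ odd}\big(M_d-p^{-2}M_{d/p}\big)q^{d/2}\\
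=\frac1{I_0}\sum_{d<p,\ odd}\frac{b_d}{b_1}z^{d/2}
+\sum_{d\ odd}\frac{d^2M_d}4\,E(z,d/2)\,q^{pd/2}.
\end{multline*}
The first term on the right is integral by \eqref{small}. Assume $k^2M_k\in\Z_p$ for all
odd $k<d$. Then the coefficient of $q^{d/2}$ in the second term is integral as well.
Hence
$$M_d-p^{-2}M_{d/p}\in\Z_p,$$
and multiplication by $d^2$ shows $d^2M_d\in\Z_p$. The induction is complete. \qed

\section{Tables}\label{tables}
Table \ref{t1} lists the polynomial $P$, the integer $b_1$, and the possible values of
$\delta(X)$. The last column is the integer $M_3-\frac19$, which equals
$n_3^{disk}/n_1^{disk}$ whenever $n_1^{disk}\neq0$. For the quintic, it gives
$n_3^{disk}=30\cdot51=1530$, in agreement with \cite{PSW}.

\begin{table}[h]
\caption{}\label{t1}
\begin{center}\small
\begin{tabular}{l|l|r|c|r}
$X$ & $P(x)$ & $b_1$ & $\delta(X)$ & $M_3-\frac19$\\
\hline
$X_5$ & $5(5x+1)(5x+2)(5x+3)(5x+4)$ & 15 & $1$ & 51\\
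$X_{3,3}$ & $9(3x+1)^2(3x+2)^2$ & 9 & $1$ & 10\\
$X_6$ & $36(3x+1)(3x+2)(6x+1)(6x+5)$ & 24 & $\pm1$ & 245\\
$X_8$ & $16(8x+1)(8x+3)(8x+5)(8x+7)$ & 48 & $0$ & 1367\\
$X_{10}$ & $80(10x+1)(10x+3)(10x+7)(10x+9)$ & 128 & $\pm1$ & 22551\\
$X_{3,4}$ & $12(3x+1)(3x+2)(4x+1)(4x+3)$ & 12 & $0$ & 29\\
$X_{4,4}$ & $16(4x+1)^2(4x+3)^2$ & 16 & $0,\pm2$ & 87\\
$X_{4,6}$ & $48(4x+1)(4x+3)(6x+1)(6x+5)$ & 32 & $0$ & 759\\
$X_{6,6}$ & $144(6x+1)^2(6x+5)^2$ & 64 & $\pm1,\pm3$ & 6807
\end{tabular}
\end{center}
\end{table}

\end{document}
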